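\documentclass[12pt]{article}
\usepackage{amssymb,amsmath,amsthm}

\newtheorem{theorem}{Theorem}[section]
\newtheorem{corollary}[theorem]{Corollary}
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{proposition}[theorem]{Proposition}
\theoremstyle{definition}
\newtheorem{remark}[theorem]{Remark}

\def\CC{{\mathbb C}}
\def\ZZ{{\mathbb Z}}
\def\MM{{\mathbb M}}
\def\A{{\mathcal A}}
\def\B{{\mathcal B}}
\def\C{{\mathcal C}}
\def\D{{\mathcal D}}
\def\E{{\mathcal E}}
\def\F{{\mathcal F}}
\def\H{{\mathcal H}}
\def\M{{\mathcal M}}
\def\O{{\mathcal O}}
\def\R{{\mathcal R}}
\def\Pt{\tilde{\mathcal P}}
\def\re{\operatorname{Re}}
\def\im{\operatorname{Im}}

\title{\bf Classification of Subsystems for Massive Nets with Arbitrary Superselection Structure}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}
\maketitle

\begin{abstract}
We classify the Haag-dual covariant subsystems of a graded-local net on 4D Minkowski spacetime with the Bisognano--Wichmann property and a mass gap. We assume nothing about the superselection structure, and we do not use the split property. Every such subsystem arises from a tensor factorization and the action of compact groups. The main step is to prove that, in a theory with a mass gap, every DHR representation of positive energy is a direct sum of sectors with finite statistics, and that there are at most countably many such sectors. No isolated mass shell is needed. For massless nets we obtain the same classification provided that infinite statistics does not occur. We apply the result to nets generated by local generators of symmetries and to local extensions.
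\end{abstract}

\section{Introduction}

In algebraic quantum field theory a system is specified by its net $\O\mapsto\A(\O)$ of local observables \cite{Haag}. The charges that can be localized in bounded regions appear as the representations of $\A$ selected by Doplicher, Haag and Roberts (DHR) \cite{DHR}. Those with finite statistics form the dual of a compact group, and Doplicher and Roberts \cite{DR} built from them a field net $\F_\A$ whose invariant part is $\A$. Fixed points under compact groups are thus one source of subsystems of a net, and tensor factors are another. One would like to know that there are no others.

Building on \cite{CDR}, Carpi and Conti proved this, first for local nets \cite{CC01} and then for graded-local nets \cite{CC05}. Besides the standard axioms they need two hypotheses. One is the split property. The other is that every DHR representation of the ambient net is a multiple of the vacuum representation. For a field net $\F_\A$ they derive the second by assuming that $\A$ has at most countably many sectors, none with infinite statistics. Later work on inclusions of nets relies on the closely related assumption of discreteness, see \cite{BDG,Gio}.

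Such assumptions are not a formality, since infinite statistics does occur in chiral conformal theories \cite{Fre94,Car}. In four dimensions, Fredenhagen \cite{Fre81} and Buchholz and Fredenhagen \cite{BF} excluded it for irreducible representations containing an isolated mass shell. This does not settle the problem of subsystems. The representation of a subsystem on the ambient Hilbert space is not known to decompose into irreducibles, nor are its constituents known to contain particles.

In this paper we remove both hypotheses for massive theories. We show that a mass gap in the vacuum sector forces every DHR representation of positive energy to be a direct sum of sectors with finite statistics, and that these sectors form a countable set (Theorem \ref{finite}). It follows that every local Haag-dual subsystem $\B\subset\F$ with a mass gap has the form
\[
\F_\B^{H}\otimes I\ \subset\ (\F_\B\hat\otimes\D)^{L},
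\]
where $\D$ is a graded-local net and $H,L$ are compact groups (Theorem \ref{classification}). The group $L$ accounts for the sectors of $\F$, and it is trivial when $\F$ has none. For massless nets we prove the same statement assuming only the absence of infinite statistics. Hence the classification theorem of \cite{CC05} is contained in ours, and it holds without the split property. As applications we treat, for massive theories, Doplicher's question \cite{Dop} on local generators of symmetries (Theorem \ref{noether}) and the classification of extensions (Theorem \ref{extensions}).

The proof of Theorem \ref{finite} starts from the weak conjugate $\bar\rho=j\rho j$ of Guido and Longo \cite{GL92}, where $j$ is the modular reflection of a wedge. We first show that $\rho\bar\rho$ has states of arbitrarily small energy. The tool is an inequality saying that the passage from a vector in $\rho$ to its modulus in $\rho\bar\rho$ keeps lightlike momenta small. It is modelled on the Beurling--Deny inequality for noncommutative Dirichlet forms \cite{AHK,Cip}, and was also suggested by the energy formula of Ceyhan and Faulkner \cite{CF}. We then show that, given a mass gap, a DHR representation with states of very small energy contains the vacuum representation. This is a crude version of the spectral analysis in \cite{BF,BB}. An argument from the appendix of the second paper in \cite{DHR} finally produces a conjugate. In the classification itself, a short argument with affiliated operators, close to those used for subfactors in \cite{ILP}, replaces the theorem of Ge and Kadison \cite{GK} used in \cite{CC01} and the half-sided modular inclusions used in \cite{CC05}.

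We have not been able to exclude infinite statistics in massless theories, so the classification with no extra hypothesis at all remains open. Remark \ref{massless} locates the missing step. Note also that Theorem \ref{finite} says nothing about representations that are not translation covariant.

For operator algebras and modular theory we refer to \cite{BR}. Scalar products are linear in the second variable.

\section{Preliminaries and assumptions}

We use the setting of \cite[Sect.~2]{CC05}, without the split property. The letters $\O$ and $W$ denote open double cones and wedges in Minkowski space $\MM_4$, $S'$ is the interior of the causal complement of $S$, and $\Pt$ is the universal covering of the connected Poincar\'e group. A net $\F$ assigns to each $\O$ a von Neumann algebra $\F(\O)$ on a separable Hilbert space $\H$. For open $S$ we put $\F(S)=\bigvee_{\O\subset S}\F(\O)$. We require the following.

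\begin{itemize}
\item[(i)] {\it Isotony.} $\F(\O)$ increases with $\O$.
\item[(ii)] {\it Graded locality.} A self-adjoint unitary $\kappa$ normalizes each $\F(\O)$. With $Z=(I+i\kappa)/(1+i)$ and $\F^t=Z\F Z^*$, one has $\F^t(\O')\subset\F(\O)'$.
\item[(iii)] {\it Covariance.} $\F$ is covariant under a strongly continuous unitary representation $U$ of $\Pt$ commuting with $\kappa$.
\item[(iv)] {\it Vacuum.} The translation invariant vectors are the multiples of a unit vector $\Omega=\kappa\Omega$. We write $\omega=(\Omega,\cdot\,\Omega)$.
\item[(v)] {\it Positivity of the energy.} The translations have spectrum in the closed forward light cone.
\item[(vi)] {\it Reeh--Schlieder property.} $\Omega$ is cyclic for each $\F(\O)$.
\item[(vii)] {\it Twisted Haag duality.} $\F(\O)'=\F^t(\O')$.
\item[(viii)] {\it TCP covariance.} An antiunitary $\Theta$ acts on $\F$ and $U$ as the reflection $x\mapsto-x$.
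\item[(ix)] {\it Bisognano--Wichmann property.} Let $W_R=\{x^1>|x^0|\}$. The modular group of $(\F(W_R),\Omega)$ is given by the boosts preserving $W_R$. The modular conjugation $J$ is $Z\Theta$ times the rotation by $\pi$ about the first axis.
\end{itemize}

These imply $\F(W)'=\F^t(W')$. The even and odd parts of $\F$ are denoted by $\F^b$ and $\F^f$, and $\F$ is {\it local} if $\kappa=I$. The net has a {\it mass gap} $m>0$ if the translations have spectrum in $\{p^2\ge m^2\}$ on $\Omega^\perp$.

A {\it covariant subsystem} $\B\subset\F$ is a nontrivial isotonous covariant net of von Neumann subalgebras. It is {\it Haag-dual} if $\B(\O)=\bigcap_{W\supset\O}\B(W)$. Its restriction $\hat\B$ to $\H_\B=\overline{\B(\MM_4)\Omega}$ then satisfies (i)--(ix), see \cite[Prop.~2.3]{CC01} and \cite[Sect.~2]{CC05}; the split property is used there only to show that it too is inherited. We often drop the hat. The {\it coset} of $\B$ is $\B^c(\O)=\B(\MM_4)'\cap\F(\O)$, and $\B$ is {\it full} if $\B^c$ is trivial.

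The graded tensor product of two nets is
\[
(\F_1\hat\otimes\F_2)(\O)=\F_1(\O)\otimes\F_2(\O)^b+\kappa_1\F_1(\O)\otimes\F_2(\O)^f .
\]
It satisfies (vii) if both factors do \cite{Rob}.

\medskip
Let $\A$ be a local net satisfying (i)--(ix), and let $\alpha_x=\operatorname{Ad}U(x)$. By (iv)--(vi), the translates of any $\A(\O)$ act irreducibly. Hence Borchers' property B holds \cite{Bor67}: each nonzero local projection is the range of a local isometry.

Every DHR representation of $\A$ is equivalent to a localized transportable endomorphism, briefly a {\it morphism} \cite{DHR}. Morphisms are normal on local algebras and have subobjects, and spacelike separated morphisms commute. We write $(\rho,\sigma)$ for the space of intertwiners, $\rho\prec\sigma$ for containment, $\iota$ for the identity, and $\rho_x=\alpha_x\rho\alpha_{-x}$. Two morphisms $\rho,\tau$ are {\it conjugate} if there are $S\in(\iota,\tau\rho)$ and $\bar S\in(\iota,\rho\tau)$ with
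\begin{equation}\label{conjeq}
\bar S^*\rho(S)=I,\qquad S^*\tau(\bar S)=I .
\end{equation}
A morphism has finite statistics if and only if it has a conjugate. It is then a finite direct sum of irreducibles, and the conjugate is unique up to equivalence \cite{DHR,LR}. If $\B\subset\A$ is Haag-dual, the representation of $\B$ on $\H_\A$ is a DHR representation \cite[Lemma 3.1]{CC01}. Hence every DHR representation of $\A$ restricts to one of $\B$.

A representation has {\it positive energy} if the translations are implemented in it by a strongly continuous unitary group satisfying (v). Most arguments involve only the plane $\Pi$ spanned by the null vectors $\ell_\pm=(\pm1,1,0,0)$. We call a morphism $\rho$ {\it positive} if the translations along $\Pi$ are implemented by a strongly continuous unitary group $U_\rho$ with
\[
U_\rho(t\ell_\pm)=e^{\pm itP^\rho_\pm},\qquad P^\rho_\pm\ge0 .
\]
Its energy is $H^\rho=(P^\rho_++P^\rho_-)/2$. Morphisms of positive energy are positive.

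\medskip
We denote by $\F_\A$ the Doplicher--Roberts field net of the Poincar\'e covariant sectors of $\A$ with finite statistics. We use the following facts.

\begin{itemize}
\item[(F1)] \cite[Sects.~3, 5, 6]{DR} The net $\F_\A$ satisfies (i)--(vii) on a possibly nonseparable Hilbert space, which is a direct sum of $U$-invariant subspaces carrying those sectors. The automorphisms fixing $\A$ pointwise form a compact group $G_\A$, which commutes with $U$ and has $\A$ as its fixed point net. If $\rho$ is one of those sectors, localized in $\O$, then $\F_\A(\O)$ contains isometries $\psi_1,\dots,\psi_d$ with $\sum\psi_k\psi_k^*=I$ and $\psi_kA=\rho(A)\psi_k$. These multiplets realize all irreducible representations of $G_\A$. The operators $\psi_k^*A$, with $A\in\A(\O)$ and $\rho$ varying, span a $\sigma$-weakly dense subspace of $\F_\A(\O)$.
\item[(F2)] \cite[Thms.~2.2, 2.3, 3.5]{CDR}, \cite[Thm.~2.11]{CCs} Let $\B\subset\A$ be Haag-dual. Morphisms of $\B$ extend to morphisms of $\A$, compatibly with intertwiners and translations. The net $\F_\B$ embeds, with its grading, as a covariant subsystem of $\F_\A$ which contains $\B$ and is globally invariant under $G_\A$.
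\item[(F3)] \cite[Sect.~3]{DR} A graded-local net $\F$ satisfying (i)--(ix) is a field system for $\F^b$ with gauge group $\{I,\kappa\}$. Hence $\F=(\F_{\F^b})^L$ for a closed subgroup $L\subset G_{\F^b}$ of index at most two.
\end{itemize}

\begin{lemma}\label{wedges}
Let $\E=\F_\A$. Then $\E(W)'=\E^t(W')$ and $\E(\O)=\bigcap_{W\supset\O}\E(W)$, and the algebra $\E(W)\vee\E(W')$ is irreducible.
\end{lemma}

\begin{proof}
The algebra $\M=\E^t(W')'$ contains $\E(W)$, is invariant under $G_\A$, and has $\Omega$ as a separating vector. An invariant element of $\M$ commutes with $\A(W')$, so it belongs to $\A(W)$ by wedge duality on $\H_\A$. If $X_1,\dots,X_d\in\M$ transform like a multiplet $\psi_1,\dots,\psi_d\in\E(W)$, then $A=\sum X_k\psi_k^*$ is invariant and $X_k=A\psi_k\in\E(W)$. Such multiplets span a dense subspace of $\M$, so $\M=\E(W)$. The second claim now follows from (vii), since spacelike separated double cones are separated by a wedge \cite[Prop.~3.1]{TW}.

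By Borchers' theorem \cite{Bor92}, the modular group of $\E(W)$ dilates the translations along the two null directions of $W$. A vector fixed by the modular group therefore has zero energy, and so $\E(W)$ is a factor. We conclude as in \cite[Prop.~A.2]{CC05}. An even operator commuting with $\E(W)\vee\E(W')$ is central in $\E(W)$, hence scalar. An odd one has the form $\kappa F$ with $F\in\E(W)$ odd. It commutes with $F^*$, which gives $FF^*=-F^*F$ and $F=0$.
\end{proof}

We call $\F$ {\it complete} if $\F=\F_{\F^b}$. The assumption (A) of \cite{CC05} implies that $\F$ is complete and that it satisfies the following condition.

\medskip
\noindent(A$_0$) {\it Every DHR representation of $\F^b$ is a direct sum of irreducible representations with finite statistics.}

\medskip
\noindent Unlike (A), this condition allows any number of sectors. We shall need it only in the absence of a mass gap.

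\section{Classification of subsystems}

Throughout this section all nets other than field nets are assumed to satisfy (i)--(ix). We say that a local net has {\it property} (D) if each of its DHR representations of positive energy is a direct sum of irreducible representations with finite statistics. We first establish (D), and then deduce the classification from it.

The first half of the next proof adapts an argument of Doplicher, Haag and Roberts \cite[II, Prop.~A.2]{DHR} to reducible morphisms.

\begin{lemma}\label{conjugates}
Let $\A$ be a local net.
\begin{itemize}
\item[(a)] Let $\rho,\tau$ be morphisms with $\iota\prec\rho\tau$. Suppose that $\tau$ is positive and that $\rho\simeq\rho_x$ for all $x\in\Pi$. Then $\rho$ and $\tau$ have subobjects which are conjugate to each other.
\item[(b)] If such a $\rho$ exists for every morphism $\tau$ of positive energy, then $\A$ has property {\rm (D)}.
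\end{itemize}
\end{lemma}

\begin{proof}
(a) Localize $\rho$ and $\tau$ in double cones with closures in $W_R$ and $W_R'$ respectively, so that $\sigma:=\rho\tau=\tau\rho$. Let $Q\neq0$ be the projection onto the closed span of the ranges of the operators in $(\iota,\sigma)$. For $x\in\Pi\cap W_R$ choose a unitary $u_x\in(\rho_x,\rho)$. It is localized in a double cone in $W_R$, so $\tau(u_x)=u_x$. Hence $Y_x=u_xU_\tau(x)$ satisfies
\[
Y_x\,\tau\rho(A)\,Y_x^*=\tau\big(u_x\rho_x(\alpha_xA)u_x^*\big)=\tau\rho(\alpha_xA).
\]
Thus $R\mapsto Y_xRU(-x)$ is a bijection of $(\iota,\sigma)$, and $Y_x$ commutes with $Q$.

Suppose that $R_1^*\rho(R_2)=0$ for all $R_1,R_2\in(\iota,\sigma)$. These intertwiners all lie in one local algebra. So for $x$ in a nonempty open subset of $\Pi\cap W_R$ we have $\rho(R_2)=u_xR_2u_x^*$, and therefore
\[
0=Qu_xQ=Y_x\,QU_\tau(-x)Q .
\]
By positivity, $QU_\tau(-x)Q$ is the boundary value of an analytic function, so it vanishes on all of $\Pi$. At $x=0$ this contradicts $Q\ne0$.

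We can therefore choose $R_1,R_2$ such that $t=R_1^*\rho(R_2)\in(\rho,\rho)$ is nonzero. Let $w$ be a local isometry whose range is a spectral projection of $t^*t$ bounded away from $0$. Then $w^*ctw=I$ for some $c\in(\rho,\rho)$. Put
\[
\rho_1=w^*\rho(\cdot)w,\qquad \bar S=w^*R_1\in(\iota,\rho_1\tau),\qquad S=\tau(w^*c)R_2\in(\iota,\tau\rho_1).
\]
Then $\bar S^*\rho_1(S)=w^*ctw=I$. For $k=S^*\tau(\bar S)\in(\tau,\tau)$ this identity gives $k^*S=S$ and $\rho_1(k)\bar S=\bar S$, and hence $k^2=k\neq0$. Let $v$ be a local isometry with the same range as $k$, and put $\tau_1=v^*\tau(\cdot)v$. Since $vv^*k=k$ and $kv=v$, the operators $v^*S$ and $\rho_1(v^*)\bar S$ solve (\ref{conjeq}) for $\rho_1$ and $\tau_1$.

(b) Let $\tau$ have positive energy. The closed span of its irreducible subrepresentations with finite statistics is invariant under translations. Its orthogonal complement, if nonzero, would carry a DHR representation of positive energy with no subobject of finite statistics. This contradicts (a).
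\end{proof}

The next theorem is the heart of the paper. Its proof is given in Appendix \ref{appendix}.

\begin{theorem}\label{finite}
A local net with a mass gap has property {\rm (D)}. It has at most countably many DHR sectors of positive energy.
\end{theorem}

In the massless case we have the following substitute.

\begin{proposition}\label{inherit}
If $\F$ satisfies {\rm (A$_0$)}, then every local Haag-dual covariant subsystem $\B\subset\F$ has property {\rm (D)}.
\end{proposition}

\begin{proof}
Let $\tau$ be a morphism of $\B$ of positive energy, and let $\hat\tau$ be its extension to $\F^b$. The cocycle $U_\tau(x)U(-x)$ takes values in $\B$ and makes $\hat\tau$ translation covariant. By (A$_0$), $\hat\tau$ is a direct sum of irreducibles with finite statistics. Let $\mu$ be one of them and $\nu$ its conjugate. The translations permute the isotypic projections of $\hat\tau$ continuously, so they fix them. Hence $\mu\simeq\mu_x$ and $\nu\simeq\nu_x$.

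The restriction of $\nu$ to $\B$ is then equivalent to a morphism $\rho$ of $\B$ with $\rho\simeq\rho_x$. The representation $\nu\hat\tau$ contains the vacuum representation of $\F^b$, and its restriction to $\B$ is equivalent to $\rho\tau$. So $\iota\prec\rho\tau$, and Lemma \ref{conjugates} applies.
\end{proof}

Now fix a local Haag-dual covariant subsystem $\B\subset\F$ with property (D). Put
\[
\E=\F_{\F^b},\qquad \F_1=\F_\B\subset\E .
\]
From here on $\H$ is the Hilbert space of $\E$, and $\H_1=\overline{\F_1(\MM_4)\Omega}$. Let $\H_2$ be the set of vectors $V\Omega$, where $V:\H_\B\to\H$ is a bounded operator intertwining the actions of $\B$. This is a closed subspace, because $V^*V'$ is a scalar for any two such operators.

\begin{proposition}\label{hilbert}
The map $F\Omega\otimes\eta\mapsto F\eta$, for local $F\in\F_1$ and $\eta\in\H_2$, extends to a unitary $\H_1\otimes\H_2\to\H$. Under this identification each $F\in\F_1$ becomes $\hat F\otimes I$. The grading $\kappa$, the representation $U$ and the elements of $G_{\F^b}$ become the tensor products of their restrictions to $\H_1$ and $\H_2$.
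\end{proposition}

\begin{proof}
Let $\eta=V\Omega$ and $\eta'=V'\Omega$ be in $\H_2$, and let $\psi_k\in\F_1$ belong to the multiplet of a nontrivial sector $\rho$ of $\B$. Then $V^*\psi_k^*V'\in(\rho,\iota)=0$, so $(\eta,\psi_k^*B\eta')=0$ for $B\in\B$. By (F1) we get
\[
(\eta,F\eta')=\omega(F)(\eta,\eta')\qquad\text{for all local }F\in\F_1 .
\]
Hence the map is isometric, and its range is invariant under $\F_1$.

By (F1) and (D), the representation of $\B$ on $\H$ is a direct sum of irreducibles with finite statistics. These are Poincar\'e covariant. Indeed the connected group $\Pt$ fixes the isotypic projections, so it acts on the corresponding type I factors, and its projective representations lift to unitary ones (cf.\ \cite[Prop.~3.1]{CC01}).

Let $S:\H_\B\to\H$ be an isometry onto an irreducible subspace, with $BS=S\rho(B)$. Let $\tau$ be conjugate to $\rho$, let $\psi_k\in\F_1$ be its multiplet, and let $R\in(\iota,\rho\tau)$ be an isometry. The operators $V_k=\psi_k^*SR$ satisfy
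\[
BV_k=\psi_k^*\tau(B)SR=\psi_k^*S\rho\tau(B)R=V_kB .
\]
So the nonzero vector $SR\Omega=\sum\psi_kV_k\Omega$ lies in the range of our map. By irreducibility the whole of $S\H_\B$ does, and the map is onto.

The last assertion holds because the operators in question fix $\Omega$, normalize $\F_1$ and leave $\H_2$ invariant.
\end{proof}

Write $\kappa=\kappa_1\otimes\kappa_2$, and let $q$ be the projection onto $\H_2=\Omega\otimes\H_2$. Consider the von Neumann algebra
\[
\R=Z\F_1(\MM_4)'Z^*=I\otimes B(\H_2)^b+\kappa_1\otimes B(\H_2)^f ,
\]
and put $\D(S)=\E(S)\cap\R$ for double cones and wedges $S$. Clearly $\D(S)\Omega\subset\H_2$.

\begin{proposition}\label{coset}
The net $\D$ is the coset of $\B$ in $\E$. For each $\O$ the subspace $\D(\O)\Omega$ is dense in $\H_2$, and the restriction $\hat\D$ of $\D$ to $\H_2$ satisfies twisted Haag duality.
\end{proposition}

\begin{proof}
Fix a wedge $W$. Put $M=\E(W)$ and $N=\F_1(W)$, let $\Delta$ be the modular operator of $(M,\Omega)$, and let $e$ be the projection onto $\H_1$.

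The operators in $eMe$ commute with $\F_1^t(W')$. By Lemma \ref{wedges} for $\F_\B$, we get $eMe\subset Ne$. Hence $e$ commutes with $\Delta$ and $N=M\cap\{e\}'$, so $\Delta^{it}$ normalizes $N$. In the same way it normalizes $\F_1^t(W')$, and then $\F_1(W')$, since it commutes with $\kappa$. By Lemma \ref{wedges},
\begin{equation}\label{generate}
N\vee\F_1(W')=B(\H_1)\otimes I .
\end{equation}
So $\Delta^{it}$ normalizes this algebra, and hence also $\R$ and $\D(W)$. It commutes with $q$, which is the support of $\omega$ in $B(\H_1)\otimes I$.

We claim that $\D(W)\Omega$ is dense in $\H_2$. It suffices to approximate a vector $\eta\in\H_2$ in the domain of $\Delta^{1/2}$ with $\kappa\eta=(-1)^p\eta$, where $p\in\{0,1\}$. The operator
\[
F'\Omega\mapsto F'\eta\qquad(F'\in M')
\]
is closable, and its closure $T$ is affiliated with $M$ \cite[Prop.~2.5.9]{BR}. Moreover $\kappa T\kappa=(-1)^pT$.

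Let $n\in N$ have parity $|n|\in\{0,1\}$ and be entire analytic for the modular group. By modular theory on $\H_1$ there is $n'\in\F_1^t(W')\subset M'$, of the same parity, with $n'\Omega=n\Omega$. This operator lies in $\kappa^{|n|}(B(\H_1)\otimes I)$. Consequently $n'\eta=(-1)^{p|n|}n\eta$, and
\[
TnF'\Omega=TF'n'\Omega=F'n'\eta=(-1)^{p|n|}\,nTF'\Omega .
\]
Thus the closed operator $\kappa^pT$ commutes with a weakly dense $*$-subalgebra of $N$, hence with $N$.

Let $C_k=T\,1_{[0,k]}(|T|)\in M$. It has parity $p$, and $\kappa^pC_k$ commutes with $N$. By graded locality $\kappa^pC_k$ also commutes with $\F_1(W')$. By (\ref{generate}) it lies in $I\otimes B(\H_2)$, so $C_k\in\D(W)$. Since $C_k\Omega\to T\Omega=\eta$, the claim is proved.

By Takesaki's theorem \cite{Tak} there is now a conditional expectation $\varepsilon_W:\E(W)\to\D(W)$ with $\varepsilon_W(F)\Omega=qF\Omega$. We pass to double cones as in \cite[Prop.~A.5]{CC05}. Let $F\in\E(\O)$. If two wedges $W_1,W_2\supset\O$ satisfy $W_1'\cap W_2'\ne\emptyset$, then $\Omega$ is separating for $\E(W_1)\vee\E(W_2)$, so $\varepsilon_{W_1}(F)=\varepsilon_{W_2}(F)$. The open sets $W'$ with $W\supset\O$ cover the connected set $\O'$. Hence $\varepsilon_W(F)$ does not depend on $W\supset\O$, and by Lemma \ref{wedges} it belongs to $\D(\O)$.

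We have obtained a conditional expectation of nets $\varepsilon:\E\to\D$ implemented by $q$. So $\D(\O)\Omega=q\E(\O)\Omega$ is dense in $\H_2$. A subsystem with such an expectation inherits twisted Haag duality on its own Hilbert space \cite[Cor.~3.3]{CDR}.

Finally, $\R$ commutes with $\B$, because $\B$ is even. Conversely, if $C\in\E(\O)$ commutes with $\B$, then $C\Omega\in\H_2$. So $C\Omega=\varepsilon(C)\Omega$, and $C=\varepsilon(C)\in\D(\O)$.
\end{proof}

We can now state the classification theorem.

\begin{theorem}\label{classification}
Let $\F$ satisfy {\rm (i)--(ix)}, and let $\B\subset\F$ be a local Haag-dual covariant subsystem. Assume that $\B$ has a mass gap (as it does if $\F$ has one), or that $\F$ satisfies {\rm (A$_0$)}. Let $H$ be the gauge group of $\B$, let $L$ be the compact group in {\rm (F3)}, and let $\D$ be the coset of $\B$ in $\F_{\F^b}$.
\begin{itemize}
\item[(a)] The net $\F_{\F^b}$ is canonically isomorphic to $\hat\F_\B\hat\otimes\hat\D$. The group $L$ acts by tensor products $g_1\otimes g_2$, where $g_1\in H$ and $g_2$ is an internal symmetry of $\hat\D$. The inclusion $\B\subset\F$ is isomorphic to
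\[
\hat\F_\B^{\,H}\otimes I\ \subset\ (\hat\F_\B\hat\otimes\hat\D)^L .
\]
\item[(b)] If $\F$ is complete, then $\B\subset\F$ is isomorphic to $\hat\F_\B^{\,H}\otimes I\subset\hat\F_\B\hat\otimes\hat\B^c$.
\item[(c)] If $\B$ is full in $\F$, then $\F_{\F^b}=\F_\B$. Thus $L\subset H$, $\B=\F_\B^H$ and $\F=\F_\B^L$.
\end{itemize}
\end{theorem}

\begin{proof}
By Theorem \ref{finite} or Proposition \ref{inherit}, $\B$ has property (D). This is the only use of the two alternative hypotheses.

(a) By Propositions \ref{hilbert} and \ref{coset}, $\F_1$ acts as $\hat\F_\B\otimes I$, and $C=C_++C_-\in\D(\O)$ acts as $I\otimes\hat C_++\kappa_1\otimes\hat C_-$. So $\F_1\vee\D=\hat\F_\B\hat\otimes\hat\D$. This subsystem of $\E$ satisfies twisted Haag duality on $\H$. Therefore
\[
\E(\O)=\E^t(\O')'\subset(\F_1\vee\D)^t(\O')'=(\F_1\vee\D)(\O),
\]
and the two nets coincide. An element $g\in L$ fixes $\B$ pointwise and normalizes $\F_1$ and $\D$. By Proposition \ref{hilbert} it has the form $g_1\otimes g_2$, and $g_1\in H$ by (F1). The rest follows from (F3).

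(b) In this case $L$ is trivial and $\D=\B^c$.

(c) We have $\D(\O)^L=\B^c(\O)=\CC I$, so $L$ acts ergodically on $\D(\O)$. The isotypic components of an ergodic action of a compact group are finite dimensional \cite{HLS}. Since $\D(\O)\Omega$ is dense in $\H_2$, the same holds for the isotypic components of $\H_2$. These are invariant under $U$, and $\Pt$ has no nontrivial finite dimensional unitary representation. So $\H_2=\CC\Omega$, and $\D$ is trivial.
\end{proof}

\begin{remark}
Under assumption (A), part (b) is \cite[Thm.~3.8]{CC05} without the split property. The group $L$ cannot be dispensed with in general. For example, take $\B=\F_1^{\ZZ_2}\otimes I$ inside $(\F_1\otimes\F_2)^{\ZZ_2}$, where $\F_1$ and $\F_2$ are massive free scalar fields. A Haag-dual subsystem $\B$ that is not local lies between $\B^b$ and $\F_{\B^b}$, so it is described by applying the theorem to $\B^b$, as in \cite[Remark 3.9]{CC05}.
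\end{remark}

\section{Local generators of symmetries in massive theories}

Let $\A$ be a local net satisfying (i)--(ix), and put $\F=\F_\A$. To define local generators one needs the triples $(\F(\O_1),\F(\O_2),\Omega)$, with $\overline{\O}_1\subset\O_2$, to be standard split inclusions. We assume this in the present section.

The quantum Noether theorem \cite{BDL} then provides canonical local implementations of the translations. They generate a covariant subsystem $\C\subset\F$, and we put $\C^d(\O)=\bigcap_{W\supset\O}\C(W)$. Let $K\supset G_\A$ be the group of all unitaries that fix $\Omega$ and normalize each $\F(\O)$. One has
\begin{equation}\label{local}
\C(\O)\subset\F(\O)^K,\qquad U(x)\in\C(\MM_4)\quad(x\in\MM_4).
\end{equation}
These facts do not depend on any hypothesis about sectors; see \cite[Sect.~4]{CC05} and the references there.

Doplicher asked when such local generators exhaust the observables \cite{Dop}. The following answer was obtained in \cite[Thm.~4.2]{CC05} under the assumption that $\A$ has at most countably many sectors, all with finite statistics.

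\begin{theorem}\label{noether}
If $\A$ has a mass gap, then $\C^d=\F^K$. In particular, $\A=\C^d$ if and only if $G_\A=K$.
\end{theorem}

\begin{proof}
By (\ref{local}), $\C^d\subset\F^K\subset\A$. So $\C^d$ is a Haag-dual subsystem of $\A$, and it has a mass gap. Apply Theorem \ref{classification}(a) to $\C^d\subset\A$. The coset of $\C^d$ in $\F$ commutes with the translations by (\ref{local}), so it is trivial. Hence $\F=\F_{\C^d}$ and $\C^d=\F^H$, where the gauge group $H$ of $\C^d$ is a subgroup of $K$. This gives $\F^K\subset\C^d$.

For the last statement, recall that an automorphism of $\F$ fixing $\A$ pointwise belongs to $G_\A$.
\end{proof}

\section{Extensions of massive nets}

In Theorem \ref{classification} the mass gap is required only of the smaller net. The theorem can therefore be read as a statement about the extensions of a given net.

\begin{theorem}\label{extensions}
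Let $\A$ be a local net satisfying {\rm (i)--(ix)}, with a mass gap. Let $\F$ be a graded-local net satisfying {\rm (i)--(ix)} which contains $\A$ as a full Haag-dual covariant subsystem. Then $\F\simeq\F_\A^L$ for a closed subgroup $L\subset G_\A$.
\end{theorem}

\begin{proof}
This is Theorem \ref{classification}(c) with $\B=\A$.
\end{proof}

In \cite[Thm.~5.2]{CC05} the same conclusion is reached for local extensions whose translations lie in $\A(\MM_4)$, assuming the split property for $\A$ and the above hypothesis on its sectors. The condition on the translations implies fullness. On the other hand, that theorem requires neither a mass gap nor the Bisognano--Wichmann property of the extension.

\appendix
\section{Proof of Theorem \ref{finite}}\label{appendix}

Let $\A$ be a local net on $\H$ satisfying (i)--(ix). The mass gap is not used before Proposition \ref{threshold}. Put $W=W_R$ and $N=\A(W)$. Let $\Delta$ and $J$ be the modular data of $(N,\Omega)$, and let $j=J\cdot J$. By (ix), $j$ acts on the net as the reflection in the edge of $W$, and $JU(x)J=U(-x)$ for $x\in\Pi$. Let $e_0,e_1\in\Pi$ be the unit coordinate vectors.

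Fix a double cone $\O$ with closure in $W$. For a positive morphism $\rho$ localized in $\O$ and $x\in\Pi$, put
\[
z_\rho(x)=U_\rho(x)U(-x)\in(\rho_x,\rho).
\]
This unitary lies in the algebra of any double cone containing $\O\cup(\O+x)$, and it lies in $N$ if $\O+x\subset W$.

Let $\tau$ be another such morphism. Following \cite{GL92}, put $\bar\tau=j\tau j$. This is a positive morphism localized in $W'$, with
\[
U_{\bar\tau}(x)=JU_\tau(-x)J,\qquad z_{\bar\tau}(x)=j(z_\tau(-x)).
\]
The translations along $\Pi$ are implemented in $\rho\bar\tau$ by the strongly continuous unitary group
\begin{equation}\label{product}
U_{\rho\bar\tau}(x)=\rho(z_{\bar\tau}(x))\,U_\rho(x).
\end{equation}
For $\tau=\iota$ we take $U_\iota=U$, so that $U_{\rho\bar\iota}=U_\rho$.

The positivity statement in the next lemma has a counterpart for chiral nets in \cite{BCL}.

\begin{lemma}\label{crossing}
The generators $P_\pm^{\rho\bar\tau}$ of {\rm (\ref{product})} are nonnegative. For $a,b\in N$ and either choice of sign, the numbers
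\[
c_{\rho\tau}(a,b)=\big(aJb\Omega,\ \exp(-P^{\rho\bar\tau}_\pm)\,aJb\Omega\big)
\]
satisfy $c_{\rho\tau}(a,b)^2\le c_{\rho\rho}(a,a)\,c_{\tau\tau}(b,b)$.
\end{lemma}

\begin{proof}
We treat $\ell=\ell_+$. For $\ell_-$ one interchanges the upper and lower half-planes.

Suppose first that $a,b\in\A(W+y)$ with $y\in W\cap\Pi$. Choose $\delta>0$ such that $y-\delta\ell\in W$ and $\overline\O-\delta\ell\subset W$. For $t\ge-\delta$ the operators
\[
a(t)=U_\rho(t\ell)\,a\,U(-t\ell),\qquad b(t)=U_\tau(t\ell)\,b\,U(-t\ell)
\]
belong to $N$. For $\im z\ge0$ define
\[
F_a(z)=a^*e^{izP^\rho_+}a\Omega .
\]
This function is continuous, analytic for $\im z>0$, and bounded by $\|a\|^2$. For real $t\ge-\delta$ we have $F_a(t)=a^*a(t)\Omega\in N\Omega$, and so $\|\Delta^{1/2}F_a(t)\|\le\|a\|^2$.

We claim that, for $0<\beta<1/2$,
\begin{equation}\label{interpolation}
\|\Delta^\beta F_a(-\delta+re^{i\theta})\|\le\|a\|^2\qquad\text{if }r>0,\quad 0\le\theta\le\pi(1-2\beta).
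\end{equation}
Let $\xi$ have compact spectral support for $\log\Delta$. The function
\[
w\mapsto\Big(\Delta^{\bar w}\xi,\ F_a\big(-\delta+re^{i\theta(1-2w)/(1-2\beta)}\big)\Big)
\]
is bounded and continuous on the strip $0\le\re w\le1/2$, and analytic inside. On the line $\re w=1/2$ the argument of $F_a$ is real and at least $-\delta$. So the function is bounded by $\|\xi\|\,\|a\|^2$ on both boundary lines, and hence at $w=\beta$. Since such vectors $\xi$ form a core for $\Delta^\beta$, the claim follows.

Put $\Phi_a=\Delta^{1/4}F_a$ on the quadrant $\{\re z>-\delta,\ \im z\ge0\}$. It is bounded by $\|a\|^2$. Near each point of the quadrant, (\ref{interpolation}) holds with some $\beta>1/4$. By interpolation, $\Phi_a$ is therefore norm continuous, and it is analytic in the interior. Define $F_b$ and $\Phi_b$ in the same way, using $\tau$. Then
\[
g(z)=\big(\Phi_b(-\bar z),\Phi_a(z)\big)
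\]
is bounded and continuous on the half-strip $\{|\re z|<\delta,\ \im z\ge0\}$, and analytic inside.

Let $|t|<\delta$. Then $z_{\bar\tau}(t\ell)$ is localized in a double cone in $W'$, so it is fixed by $\rho$ and commutes with $N$. Hence $U_{\rho\bar\tau}(t\ell)\,aJb\Omega=a(t)Jb(-t)\Omega$, and
\begin{align*}
\big(aJb\Omega,\,U_{\rho\bar\tau}(t\ell)\,aJb\Omega\big)
&=\big(\Omega,\ a^*a(t)\,J\,b^*b(-t)\Omega\big)\\
&=\big(J\Delta^{1/2}F_a(t),\,JF_b(-t)\big)=g(t).
\end{align*}
The left side equals $\int e^{itp}\,d\mu(p)$ for a finite positive measure $\mu$. Write it as $f_+(t)+f_-(t)$, the contributions of $p\ge0$ and $p<0$. These are bounded and analytic in the upper and lower half-plane respectively.

By Morera's theorem, $g-f_+$ continues $f_-$ to a bounded analytic function on the whole strip $|\re z|<\delta$. The Laplace transform of a positive measure is singular at the real point of its abscissa of convergence \cite[Ch.~II, Thm.~5b]{Wid}. Hence $\int_{p<0}e^{-sp}\,d\mu(p)$ is finite for all $s>0$ and bounded in $s$. This forces $\mu$ to vanish on $p<0$. The vectors $aJb\Omega$ under consideration are total, so $P_+^{\rho\bar\tau}\ge0$.

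It also follows that $g=f_+$ on the half-strip. At $z=i$ this gives the crossing relation
\[
c_{\rho\tau}(a,b)=\big(\Phi_b(i),\Phi_a(i)\big).
\]
In particular $c_{\rho\rho}(a,a)=\|\Phi_a(i)\|^2$ and $c_{\tau\tau}(b,b)=\|\Phi_b(i)\|^2$, and the asserted inequality is the Cauchy--Schwarz inequality. For general $a,b\in N$, apply it to $\alpha_y(a)$ and $\alpha_y(b)$ and let $y\to0$ in $W\cap\Pi$.
\end{proof}

Recall from \cite[Sect.~2.5.4]{BR} that the natural cone of $N$ is the closure of $\{bJb\Omega:b\in N\}$. Each normal state of $N$, or of $N'$, has a unique vector representative in it. For a unit vector $\xi$, let $\zeta(\xi)$ be the vector in the cone which induces the same state $\omega_\xi$ on $N$. The Araki--Powers--St\o rmer inequality reads
\begin{equation}\label{PS}
\|\zeta(\xi)-\zeta(\xi')\|^2\le\|(\omega_\xi-\omega_{\xi'})|_N\| .
\end{equation}

\begin{corollary}\label{kato}
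For every unit vector $\xi$ and either sign,
\[
\big(\xi,\ \exp(-P^\rho_\pm)\,\xi\big)^2\le\big(\zeta(\xi),\ \exp(-P_\pm^{\rho\bar\rho})\,\zeta(\xi)\big).
\]
\end{corollary}

\begin{proof}
Let $\eta$ be the vector in the cone which represents $\omega_\xi$ on $N'$. Then $\xi=v\eta$ for a partial isometry $v\in N$ with $v^*v\eta=\eta$. The vector $vj(v)\eta$ lies in the cone and induces $\omega_\xi$ on $N$, so it equals $\zeta(\xi)$.

Choose $b_k\in N$ with $b_kJb_k\Omega\to\eta$, and put $a_k=vb_k$. Then $a_kJb_k\Omega\to\xi$ and $a_kJa_k\Omega\to\zeta(\xi)$. Apply Lemma \ref{crossing} with $\tau=\iota$, and use $c_{\iota\iota}(b_k,b_k)\le\|b_kJb_k\Omega\|^2\to1$.
\end{proof}

If $\rho$ is reducible, its energy may contain a part which the observables cannot see. We remove it by the standard device of minimal generators (cf.\ \cite{BB}).

\begin{lemma}\label{minimal}
Let $\M=\rho(\A)''$. One can choose $U_\rho$ with values in $\M$ in such a way that $P^\rho_\pm\ge0$ and, for each $\epsilon>0$, both projections $1_{[0,\epsilon)}(P^\rho_\pm)$ have central support $I$ in $\M$.
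\end{lemma}

\begin{proof}
By the Borchers--Arveson theorem \cite[Thm.~3.2.46]{BR}, the automorphisms of $\M$ induced by $U_\rho(t\ell_+)$ are implemented by $e^{itQ}$ for some $Q\ge0$ affiliated with $\M$. Define a central operator $Y\ge0$ by letting $1_{[0,\lambda)}(Y)$ be the central support of $1_{[0,\lambda)}(Q)$. Then $P_+:=Q-Y$ is nonnegative. The projection $1_{[0,\epsilon)}(P_+)$ dominates
\[
1_{[0,\lambda+\epsilon)}(Q)\,1_{[\lambda,\lambda+\epsilon)}(Y),
\]
whose central support is $1_{[\lambda,\lambda+\epsilon)}(Y)$. As $\lambda\ge0$ is arbitrary, $1_{[0,\epsilon)}(P_+)$ has central support $I$.

These properties determine $P_+$. Indeed two such generators differ by a central operator, which by the condition on central supports can have neither a positive nor a negative part.

Construct $P_-$ in the same way. The automorphisms it generates commute with those generated by $P_+$, so by uniqueness they fix $P_+$. Thus $P_+$ and $P_-$ commute, and they define the required $U_\rho$.
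\end{proof}

From now on $U_\rho$ is always chosen in this way.

\begin{proposition}\label{zero}
The spectrum of $H^{\rho\bar\rho}$ contains $0$.
\end{proposition}

\begin{proof}
Fix $\epsilon>0$. By Lemma \ref{minimal} there is a nonzero partial isometry $w\in\M$ with $w^*w\le1_{[0,\epsilon)}(P^\rho_+)$ and $ww^*\le1_{[0,\epsilon)}(P^\rho_-)$. Take a unit vector $\xi_+$ in the range of $w^*w$, and put $\xi_-=w\xi_+$. These two vectors induce the same state on $\M'$. For $r>0$ put
\[
\zeta^r_\pm=\zeta\big(U_\rho(-re_1)\xi_\pm\big).
\]
Corollary \ref{kato} gives $\big(\zeta^r_\pm,\exp(-P^{\rho\bar\rho}_\pm)\zeta^r_\pm\big)\ge e^{-2\epsilon}$, whence
\begin{equation}\label{almost}
\big\|\zeta^r_\pm-\exp(-P^{\rho\bar\rho}_\pm)\,\zeta^r_\pm\big\|^2\le2\epsilon .
\end{equation}

We show that $\zeta^r_+$ and $\zeta^r_-$ are close for large $r$. Since $\rho$ acts trivially on the observables localized in $W'$, the algebra $N_r=U_\rho(re_1)NU_\rho(-re_1)$ commutes with $\rho(\A(\O_1))$ for every $\O_1\subset W'+re_1$. Each double cone lies in $W'+re_1$ for large $r$. So if $X_r\in N_r$ and $\|X_r\|\le1$, every weak limit point of $X_r$ as $r\to\infty$ belongs to $\M'$, where $\omega_{\xi_+}$ and $\omega_{\xi_-}$ agree. By weak compactness,
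\[
\|(\omega_{\xi_+}-\omega_{\xi_-})|_{N_r}\|\to0 .
\]
By (\ref{PS}) this gives $\|\zeta^r_+-\zeta^r_-\|\to0$.

Together with (\ref{almost}), this yields for large $r$
\[
\big\|\zeta^r_+-\exp(-2H^{\rho\bar\rho})\,\zeta^r_+\big\|\le3\sqrt{\epsilon}.
\]
Since $\epsilon$ is arbitrary, the proposition follows.
\end{proof}

We now assume that $\A$ has a mass gap $m$. Then $P_+P_-\ge m^2$ on $\Omega^\perp$ in the vacuum representation. Let $\gamma>0$ be the harmonic measure, seen from the point $i\pi/2$, of the bottom side of the rectangle
\[
\Sigma=\{\theta:\ |\re\theta|\le1,\ -\pi/2\le\im\theta\le\pi\}.
\]
Put $\epsilon_0=\gamma m/5$.

\begin{proposition}\label{threshold}
Let $\sigma$ be a positive morphism, and let $E=1_{[0,\epsilon_0]}(H^\sigma)$. Then $E\sigma(A)E=\omega(A)E$ for all local $A$. In particular, if $E\ne0$ then $\iota\prec\sigma$.
\end{proposition}

\begin{proof}
We may assume $\omega(A)=0$ and $\|A\|\le1$. Let $\sigma$ be localized in $\O_1$. Choose $c>0$ so large that $A$ is localized spacelike to $\O_1+ce_1+x$ for all $x\in W\cap\Pi$. Let $B\in\A(\O_1)$ with $\|B\|\le1$, and put $V=U_\sigma(ce_1)BU(-ce_1)$. By locality,
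\begin{equation}\label{exchange}
\sigma(A)\,U_\sigma(x)VU(-x)=U_\sigma(x)VU(-x)\,A\qquad(x\in W\cap\Pi).
\end{equation}

For $r>0$ put $x(\theta)=\frac r2(e^\theta\ell_++e^{-\theta}\ell_-)$, which lies in $W\cap\Pi$ for real $\theta$. For complex $\theta$ the operator $U_\sigma(x(\theta))$ has modulus
\[
\exp\Big(-\frac r2\sin(\im\theta)\,\big(e^{\re\theta}P^\sigma_++e^{-\re\theta}P^\sigma_-\big)\Big),
\]
and likewise for $U$. Let $\eta=E\eta$ be a unit vector, and define on $\Sigma$
\[
G(\theta)=\begin{cases}
\big(\eta,\ \sigma(A)\,U_\sigma(x(\theta))\,V\Omega\big)&\text{if }\im\theta\ge0,\\[2pt]
\big(\eta,\ EU_\sigma(x(\theta))\,V\,U(-x(\theta))\,A\Omega\big)&\text{if }\im\theta\le0 .
\end{cases}
\]
By (\ref{exchange}) the two expressions agree for real $\theta$. So $G$ is continuous on $\Sigma$ and analytic in its interior.

In the upper part of $\Sigma$ we have $|G|\le1$. In the lower part $\|EU_\sigma(x(\theta))\|\le e^{3\epsilon_0r}$ and $\|U(-x(\theta))\|\le1$. On the bottom side, the mass gap and $A\Omega\perp\Omega$ give $\|U(-x(\theta))A\Omega\|\le e^{-mr}$. By the two-constants theorem,
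\[
\big|\big(\eta,\ \sigma(A)\,e^{-rH^\sigma}V\Omega\big)\big|=|G(i\pi/2)|\le e^{(3\epsilon_0-\gamma m)r}=e^{-2\epsilon_0r}.
\]

The scalar product on the left is the Laplace transform $\int e^{-r\lambda}\,d\nu(\lambda)$ of a finite complex measure on $[0,\infty)$, which does not depend on $r$. By the estimate, the Stieltjes transform $\int(\lambda-z)^{-1}\,d\nu(\lambda)$ extends analytically to $\re z<2\epsilon_0$. So $\nu$ vanishes on $[0,2\epsilon_0)$, and
\[
(\eta,\sigma(A)EV\Omega)=\nu([0,\epsilon_0])=0 .
\]
The vectors $V\Omega=U_\sigma(ce_1)B\Omega$ are total by (vi). Hence $E\sigma(A)E=0$.

Finally, a unit vector in the range of $E$ induces the state $\omega$ in the representation $\sigma$. It therefore generates a copy of the vacuum representation.
\end{proof}

\begin{proof}[Proof of Theorem \ref{finite}]
Let $\tau$ be a morphism of positive energy, which we may localize in $\O$. By Lemma \ref{crossing} and Propositions \ref{zero} and \ref{threshold}, we have $\iota\prec\tau\bar\tau=\bar\tau\tau$. Since $\bar\tau$ is equivalent to its translates along $\Pi$, Lemma \ref{conjugates}(b) gives property (D).

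Now let $\rho$ and $\tau$ be irreducible, of positive energy and localized in $\O$. By Lemma \ref{conjugates}(a), $\bar\tau$ is conjugate to $\tau$. By the same lemma, $\iota\prec\rho\bar\tau$ implies that $\bar\tau$ is conjugate to $\rho$, and hence that $\rho\simeq\tau$. So if $\rho\not\simeq\tau$, Proposition \ref{threshold} gives $H^{\rho\bar\tau}\ge\epsilon_0$. With $T=8/\epsilon_0$ we then have
\begin{equation}\label{average}
\Big\|\frac1T\int_0^TU_{\rho\bar\tau}(te_0)\,dt\Big\|\le\frac{2}{\epsilon_0T}=\frac14 .
\end{equation}

Suppose that there are uncountably many sectors, and choose a representative $\tau$ of each. The functions $t\mapsto z_\tau(-te_0)$ belong to the space of strongly continuous unitary functions on $[0,T]$, which is separable and metrizable. Hence there are representatives $\rho$ and $\tau_n\not\simeq\rho$ with $z_{\tau_n}(-te_0)\to z_\rho(-te_0)$ strongly for all $t\in[0,T]$. All these operators lie in one local algebra. By (\ref{product}) and local normality, $U_{\rho\bar\tau_n}(te_0)\to U_{\rho\bar\rho}(te_0)$ strongly. So (\ref{average}) holds also for $U_{\rho\bar\rho}$. But by Proposition \ref{zero} that average has norm $1$, a contradiction.
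\end{proof}

\begin{remark}\label{massless}
The mass gap is used only in Proposition \ref{threshold}. Proposition \ref{zero} holds for massless nets as well, but there it does not suffice, because charged sectors can have states of arbitrarily small energy. We do not know whether $\iota\prec\rho\bar\rho$ holds for every morphism $\rho$ of positive energy of a massless net. By Lemma \ref{conjugates}, a positive answer would make Theorem \ref{classification} valid for all nets satisfying (i)--(ix).
\end{remark}

\end{document}
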